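\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Escaping zeros of successive derivatives]{Szeg\H{o} curves and the escaping zeros of successive derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of the zeros of the successive derivatives of a hyperexponential function that escape to infinity. This solves a problem of H\"agg and Shapiro. If the function is not entire and has order $h\geq1$ at infinity, then $hn+o(n)$ zeros of its $n$-th derivative have size comparable to $n^{1/h}$. After rescaling they converge to an explicit measure which depends only on $h$. Its support is a closed curve of Szeg\H{o} type, with $h$ radial segments attached when $h\geq2$.
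\end{abstract}

\maketitle

\section{Introduction}

Two theorems of G.~P\'olya \cite{Po22,Po43} describe where the zeros of $f^{(n)}$ accumulate as $n\to\infty$. For a meromorphic function with poles they accumulate on the Voronoi diagram of the poles. For a polynomial times $e^H$, where $H$ is a polynomial of degree $h\geq2$, they accumulate on $h$ equally spaced rays. R.~B{\o}gvad and C.~H\"agg \cite{BH} found the limit of the zero counting measures for rational functions. H\"agg \cite{Ha} then treated rational functions with simple poles multiplied by $e^H$. In that case the limit is no longer a probability measure.

The most general result of this kind is due to C.~H\"agg and B.~Shapiro \cite{HS}. They consider hyperexponential functions $f=R_1e^{R_2}$, where $R_1,R_2$ are rational and $R_2$ has a finite pole. The zeros of $f^{(n)}$ are then those of a polynomial $B_n$ of degree $\kappa n+O(1)$, for an explicit integer $\kappa$. The normalised counting measures converge vaguely to a measure carried by the Voronoi diagram of the finite singularities and by the essential singularities themselves. When the polynomial part of $R_2$ has degree $h\geq1$, this limit has mass $1-h/\kappa$ and the rest escapes to infinity. In \cite[Section 9]{HS} the authors ask for the distribution of the escaping zeros after the natural rescaling, and for the separation of this outer scale from the Voronoi geometry. We answer both parts of this question. The problems on local transition limits listed in the same place are not considered here.

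Our hypotheses concern only a neighbourhood of infinity. Let $\Lambda$ be holomorphic on a neighbourhood of $\{|z|\geq R\}$ in $\CC$, with
\[
\Lambda(z)=az^{h-1}+O(z^{h-2}),\qquad a\neq0,\quad h\geq1,
\]
and let $f\neq0$ solve $f'=\Lambda f$. The function $f$ may be multivalued, and nothing is assumed about its singularities in $|z|<R$. We call $f$ \emph{entire} if a determination of it extends to an entire function. The quotients $A_n=f^{(n)}/f$ satisfy $A_{n+1}=A_n'+\Lambda A_n$. They are therefore single valued, and $A_n\sim(az^{h-1})^n$ at infinity. By the zeros of $f^{(n)}$ we mean those of $A_n$ in $|z|>R$, counted with multiplicity. After a change of variable $z\mapsto\lambda z$ we assume $a=-1$, and we set
\[
\sigma_n=n^{1/h},\qquad \mu^{(n)}=\frac1n\sum_{A_n(z)=0}\delta_{z/\sigma_n}.
\]

We prove that if $f$ is not entire, then $\mu^{(n)}$ converges on $\CC^*=\CC\setminus\{0\}$ to an explicit measure $\mu_h$ of mass $h$. This measure does not depend on the number, the position or the nature of the finite singularities. We also prove that no mass lies at scales between $1$ and $\sigma_n$, and we find the size of the largest zero.

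Some cases with $h=1$ are classical. The zeros of the derivatives of $e^{-z}/z$ are those of the partial sums of the exponential series, and $\mu_1$ is the measure found by G.~Szeg\H{o} \cite{Sz}. The function $z^\alpha e^{-z}$ leads to the Laguerre polynomials with large negative parameter studied in \cite{DO}. We do not know of an earlier result for a non-entire $f$ with $h\geq2$.

The use of saddle points in Cauchy's formula for high derivatives is well established; see \cite{BE,BHS,HS}. Here two further points have to be settled. We must decide when the cycle of integration reaches a saddle point before it meets the singularities, which the rescaling sends to the origin. When it does not, we need a lower bound valid for all large $n$, although no local expansion at the singularities is available. We obtain it from an integral along a Hankel path on which $f$ decays rapidly.

The paper is organised as follows. Section 2 contains the integral formula and two standard tools. In Section 3 we construct $\mu_h$, and in Section 4 the cycles of integration. The main result, Theorem \ref{main}, is proved in Section 5. In the short Section 6 we extend the limit law to sums of several exponential terms.

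\section{Successive derivatives as exponential integrals}

Integrating $\Lambda$ we get $f(z)=z^\alpha e^{H(z)}g(z)$. Here $\alpha\in\CC$, $H$ is a polynomial with leading term $-z^h/h$, and $g$ is holomorphic and without zeros on $\{|z|\geq R\}\cup\{\infty\}$. On a simply connected open set $N\subset\CC^*$, with a fixed determination of $\log\zeta$, we have
\begin{equation}\label{growth}
\tfrac1n\log|f(\sigma_n\zeta)|\longrightarrow-\re\zeta^h/h
\end{equation}
locally uniformly. If a closed curve $\Gamma\subset N$ winds once around $w\in N$, then for large $n$
\begin{equation}\label{cauchy}
I_n(w):=\frac{\sigma_n^n}{n!}f^{(n)}(\sigma_nw)
=\frac{\sigma_n^\alpha}{2\pi i}\int_\Gamma\frac{\zeta^\alpha g(\sigma_n\zeta)}{\zeta-w}
\left(\frac{e^{H(\sigma_n\zeta)/n}}{\zeta-w}\right)^nd\zeta .
\end{equation}
The expression in parentheses tends to $1/\psi_w(\zeta)$, where
\[
\psi_w(\zeta)=(\zeta-w)e^{\zeta^h/h}.
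\]
We shall study the subharmonic functions
\[
u_n(w)=\frac1n\log\left|\frac{\sigma_n^n}{n!}A_n(\sigma_nw)\right|-\frac{\re w^h}{h},\qquad |w|>R/\sigma_n .
\]
They satisfy $\Delta u_n=2\pi\mu^{(n)}$, and $u_n=\frac1n\log|I_n|+o(1)$ by \eqref{growth}. Taking small circles in \eqref{cauchy}, we see that they are locally uniformly bounded above in $\CC^*$.

We use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. Let $(v_n)$ be subharmonic on a domain, locally uniformly bounded above, and not tending to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along this subsequence $\limsup v_n=v$ almost everywhere, and
\begin{equation}\label{hartogs}
\limsup\,\max_Kv_n\leq\max_Kv\qquad\text{for every compact set }K.
\end{equation}
We also need Laplace's method with a varying phase.

\begin{lemma}\label{saddle}
Let $\Gamma$ be a closed piecewise $C^1$ curve. Let $F_n\to F$ and $p_n\to p$ be uniformly convergent sequences of holomorphic functions near $\Gamma$. Assume that $|F|$ attains its maximum on $\Gamma$ only at $\zeta_0$, and that $\Gamma$ passes once and smoothly through $\zeta_0$, with tangent vector $\tau$. Assume also that $F'(\zeta_0)=0$, that $p(\zeta_0)\neq0$, and that $q=\tau^2F''(\zeta_0)/F(\zeta_0)$ has negative real part. Then
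\[
\Big|\int_\Gamma p_nF_n^n\,d\zeta\Big|^{1/n}\longrightarrow|F(\zeta_0)|>0.
\]
\end{lemma}

\begin{proof}
By Hurwitz's theorem $F_n$ has a critical point $\zeta_n\to\zeta_0$. Translating $\Gamma$ by $\zeta_n-\zeta_0$ does not change the integral. Let $s$ be a parameter on the translated curve, with $s=0$ and velocity $\tau$ at $\zeta_n$. Then $\log(F_n/F_n(\zeta_n))=(q+o(1))s^2/2$ as $s\to0$ and $n\to\infty$. The real part is at most $-cs^2$ on a fixed interval, with $c>0$, and the rest of the curve gives an exponentially smaller contribution. After rescaling $s$ by $\sqrt n$, dominated convergence shows that the integral equals
\[
F_n(\zeta_n)^nn^{-1/2}\big(p(\zeta_0)\,\tau\sqrt{-2\pi/q}+o(1)\big).\qedhere
\]
\end{proof}

\section{The limit measure}

The critical points of $\psi_w$ are the solutions of
\begin{equation}\label{crit}
w=\zeta+\zeta^{1-h}.
\end{equation}
We select below a solution $\zeta(w)$, holomorphic outside a compact set $S$, and we write
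\[
t(w)=\zeta(w)^h,\qquad \rho(w)=|\psi_w(\zeta(w))|=|\zeta(w)|^{1-h}e^{\re t(w)/h}.
\]
The function $\log\rho$ is harmonic outside $S$. Since $w\zeta^{h-1}=1+t$, we have
\begin{equation}\label{Phi}
|w|/\rho(w)=|\Phi(t(w))|,\qquad \Phi(t)=(1+t)e^{-t/h}.
\end{equation}

The set $\{|\Phi|<1\}$ does not meet the imaginary axis. Let $V$ be its part in the left half plane, which lies in the disc $|1+t|<1$. If $1+t=ye^{i\gamma}$, then
\begin{equation}\label{polar}
\log|\Phi(t)|=\log y+(1-y\cos\gamma)/h .
\end{equation}
This increases with $y\in(0,1]$ from $-\infty$ to $(1-\cos\gamma)/h$. So $V$ is star shaped about $-1$ and is bounded by a Jordan curve through $0$. As $\Phi$ has a single zero, it maps $V$ conformally onto the unit disc. We define
\[
D=\{w:\ |w|<\rho(w),\ \re t(w)<0\}.
\]

\subsection{Case $h=1$}
Here $\zeta(w)=t(w)=w-1$, and we put $S=\{0\}$ and $b_1=1$. The boundary of $D$ is Szeg\H{o}'s curve $|we^{1-w}|=1$, $|w|\leq1$.

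\subsection{Case $h\geq2$}
Put $b_h=h(h-1)^{(1-h)/h}$, and let $S$ be the star $\{w: 0\leq w^h\leq b_h^h\}$. We use the trigonometric parametrisation familiar from the Fuss--Catalan laws. Consider the arc
\[
\zeta=\Big(\frac{\sin(h-1)\beta}{\sin\beta}\Big)^{1/h}e^{i\beta},\qquad 0\leq\beta\leq\pi/h .
\]
Along it
\begin{equation}\label{param}
1+\zeta^h=\frac{\sin h\beta}{\sin\beta}\,e^{i(h-1)\beta},
\end{equation}
and the right hand side of \eqref{crit} takes the real value
\[
w_\beta=\frac{\sin h\beta}{\sin\beta}\Big(\frac{\sin\beta}{\sin(h-1)\beta}\Big)^{(h-1)/h}.
\]
The derivative of $\zeta+\zeta^{1-h}$ vanishes only for $\zeta^h=h-1$. Hence $w_\beta$ decreases strictly from $b_h$ to $0$, and all the roots of \eqref{crit} are simple when $w\notin S$.

Consider the unbounded part of the sector $0<\arg\zeta<\pi/h$ cut off by this arc. The map \eqref{crit} sends its boundary bijectively onto the boundary of the sector $0<\arg w<\pi/h$, and $w\sim\zeta$ at infinity. So it is a conformal map between these two domains. By reflection its inverse extends to a holomorphic function $\zeta(w)$ on $\CC\setminus S$.

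The function $t(w)$ depends only on $w^h$. In this variable it maps $\CC\setminus[0,b_h^h]$ conformally onto the exterior $\cT$ of the Jordan curve
\[
t=\frac{\sin(h-1)\beta}{\sin\beta}\,e^{ih\beta},\qquad|\beta|\leq\pi/h .
\]
In particular $|t|\geq1$. The boundary values of $t$ on the two sides of $S$ are conjugate. Therefore $\rho$ and $\re t$ extend continuously to $\CC$, and the definition of $D$ makes sense on $S$.

\begin{lemma}\label{onstar}
There is a unique $\beta_h\in(0,\pi/h)$ such that $r_h:=w_{\beta_h}$ satisfies $r_h=\rho(r_h)$. A point $w\in S$ satisfies $|w|<\rho(w)$ if and only if $|w|<r_h$.
\end{lemma}

\begin{proof}
By \eqref{Phi} and \eqref{param}, $G(\beta)=\log(w_\beta/\rho(w_\beta))$ is given by \eqref{polar} with $y=\sin h\beta/\sin\beta$ and $\gamma=(h-1)\beta$. For $\beta\leq\pi/(h+1)$ we have $1\leq y\leq h$. Then $G\geq\log y+(1-y)/h\geq0$, and at least one of these inequalities is strict.

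For $\pi/(h+1)<\beta<\pi/h$ we have $y<1$ and
\[
y'/y=h\cot h\beta-\cot\beta<-(h+1)\cot\beta .
\]
It follows that
\[
G'=\frac{y'}y\Big(1-\frac{y\cos\gamma}h\Big)+\frac{h-1}h\,y\sin\gamma
<\frac{h-1}h\big(y\sin\gamma-(h+1)\cot\beta\big).
\]
For $h=2$ the last bracket is $\sin2\beta-3\cot\beta<0$. For $h\geq3$ it is less than $1-4/\sqrt3<0$. So $G$ decreases strictly on this interval, and it tends to $-\infty$ at $\pi/h$.
\end{proof}

Thus $\partial V$ meets $\partial\cT$ at exactly two points, which are conjugate. One of the two remaining arcs of $\partial V$ contains $0$ and lies outside $\cT$. The other contains a real point $t<-1$ and lies in $\cT$. Its preimage consists of $h$ congruent analytic arcs joining the consecutive points $r_he^{2\pi ik/h}$. Together they form the Jordan curve $\partial D$.

\subsection{The potential}
We return to an arbitrary $h\geq1$ and write $W=\{w:|w|<\rho(w)\}$.

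\begin{lemma}\label{components}
The set $D$ lies in the unit disc and is the connected component of $W$ containing $0$. The other components of $W$ are unbounded.
\end{lemma}

\begin{proof}
On $D$ we have $|w|=|1+t|\,|\zeta|^{1-h}<1$, and $0\in D$ because $t(0)=-1$. Since $\re t$ does not vanish on $W$, the set $D$ is a union of components of $W$. The set $W\cap S$ is connected and contains $0$. A component which misses $S$ is unbounded, by the minimum principle for $\log(|w|/\rho)$.
\end{proof}

Define a continuous function on $\CC^*$ by
\[
U(w)=\begin{cases}-\log|w|&\text{if }w\in D,\\ -\log\rho(w)&\text{if }w\notin D,\end{cases}
\qquad\text{and put}\quad\mu_h=\frac1{2\pi}\Delta U .
\]

\begin{proposition}\label{measure}
The distribution $\mu_h$ on $\CC^*$ is a positive measure of mass $h$, without atoms, whose support is $\partial D\cup(S\setminus D)$. On each arc of $\partial D$ it is the pull-back by $\Phi\circ t$ of the normalised arc length of the unit circle. For $h\geq2$ it is invariant under the $h$-th roots of unity, and for $0<\beta\leq\beta_h$
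\begin{equation}\label{mass}
\mu_h([w_\beta,b_h])=\frac1\pi\Big((h-1)\beta-\frac{\sin h\beta\,\sin(h-1)\beta}{h\sin\beta}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Outside the stated support $U$ is harmonic. Near an interior point of an arc of $\partial D$ we have $U=-\log|w|+\log^+|\Phi(t(w))|$, which gives the description on the arcs.

Near $(r_h,b_h)$ the function $U$ is symmetric about the real axis. Above the axis it equals $\re\Psi$, where $\Psi=((h-1)\log t-t)/h$ and $d\Psi/dw=-\zeta^{h-1}$. The density of $\mu_h$ there is $\pi^{-1}\im\zeta^{h-1}>0$. Its integral over $[w_\beta,b_h]$ is $\pi^{-1}\im\Psi(w_\beta+i0)$, which is \eqref{mass}.

The finitely many remaining points are removable and carry no mass, since $U$ is continuous. Finally $U=-\log|w|$ near $0$, while $U+\re w^h/h=(h-1)\log|w|+O(1)$ at infinity. Jensen's formula gives the total mass $h$.
\end{proof}

\begin{remark}
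For $h=2$ the measure has the semicircle density $\frac1{2\pi}\sqrt{4-w^2}$ on the two real segments $r_2\leq|w|\leq2$. Here $r_2\approx0.681$ solves $\log r=r^2/4-1/2$. The central part of the semicircle law is absent, and the remaining mass lies on two arcs joining $-r_2$ to $r_2$.
\end{remark}

\section{The cycles of integration}

Let $\chi_w$ be the germ at $0$ of the inverse of $\psi_w$ with $\chi_w(0)=w$. It is injective on its disc of convergence, because $\psi_w\circ\chi_w$ is the identity. We denote the image of this disc by $\Omega(w)$.

\begin{lemma}\label{radius}
The radius of convergence of $\chi_w$ is $\rho(w)$, and $\chi_w(x)$ is continuous on $\{(w,x):|x|<\rho(w)\}$. For large $|w|$ we have $0\notin\Omega(w)$.
\end{lemma}

\begin{proof}
Call the radius $\tilde\rho(w)$. Let $r<r'<\tilde\rho(w)$ and let $w'$ be close to $w$. By Rouch\'e's theorem, $\psi_{w'}$ takes each value $x$ with $|x|\leq r$ exactly once in $\chi_w(\{|x|<r'\})$. This shows that $\tilde\rho$ is lower semicontinuous and that $\chi$ is continuous. Univalent functions on a disc whose values and derivatives at the centre are bounded form a locally bounded family. So $\tilde\rho$ is also upper semicontinuous. It is therefore enough to prove $\tilde\rho=\rho$ in the open sectors between the rays $w^h\geq0$.

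Consider
\[
c_n(w)=\frac1{n!}\frac{d^n}{dw^n}e^{-nw^h/h}=\frac1{2\pi i}\oint\psi_w(\zeta)^{-n}\frac{d\zeta}{\zeta-w}.
\]
The substitution $\zeta=\chi_w(x)$ gives Lagrange's formula
\[
\sum_{n\geq0}c_n(w)x^n=\frac{x\chi_w'(x)}{\chi_w(x)-w}.
\]
The right hand side is holomorphic for $|x|<\tilde\rho(w)$. Conversely $\chi_w$ is recovered from it by integration and exponentiation. Hence $\limsup|c_n(w)|^{1/n}=1/\tilde\rho(w)$.

For large $|w|$ we integrate on the circle with centre $w$ through $\zeta(w)$. Its points are $\zeta(w)(1+v/t)$ with $|v-1|=1$, so that $\re v=|v|^2/2$. On this circle
\[
\log\frac{|\psi_w|}{\rho(w)}=\frac1h\re\big(t(1+v/t)^h-t\big)=\re v+O(|v|^2/|t|)\geq|v|^2/4 .
\]
Lemma \ref{saddle} gives $|c_n(w)|^{1/n}\to1/\rho(w)$ for large $|w|$.

The zeros of $c_n$ lie on the rays $w^h\geq0$. This is classical, and we recall the argument. The $k$-th derivative of $e^{-x^h}$ is $x^{j}q_k(x^h)e^{-x^h}$, with $0\leq j<h$ and $j+h\deg q_k=(h-1)k$. It tends to $0$ at $+\infty$, and it vanishes at $0$ if $j>0$. The degree of $q_k$ increases by one at the next step if $j>0$, and is unchanged otherwise. By induction and Rolle's theorem, all the roots of $q_k$ are positive and simple.

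So the functions $\frac1n\log|c_n|$ are harmonic in each sector. They are locally uniformly bounded above by Cauchy's estimate, and they converge to $-\log\rho$ on an open subset. By Harnack's principle and unique continuation they converge to $-\log\rho$ in the whole sector. This proves $\tilde\rho=\rho$.

For large $|w|$ the set $\Omega(w)$ cannot meet the circle above, since $|\psi_w|\geq\rho(w)$ there. This circle has radius at most $1$, so $0\notin\Omega(w)$.
\end{proof}

\begin{proposition}\label{cycle}
Let $w\notin S$. Then $\overline{\Omega(w)}$ is a closed Jordan domain, and $\zeta(w)$ is the only critical point of $\psi_w$ in it. Every neighbourhood of $\overline{\Omega(w)}$ contains a closed curve $\Gamma_w$ which winds once around each point of $\Omega(w)$ and satisfies the hypotheses of Lemma \ref{saddle} for $F=1/\psi_w$ and $\zeta_0=\zeta(w)$.
\end{proposition}

\begin{proof}
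For large $|\zeta|$ we have $|\psi_w'/\psi_w|\geq1/2$. So $|x\chi_w'(x)|\leq2$ whenever $|\chi_w(x)|$ is large, and integration along radii shows that $\chi_w$ is bounded. Its cluster set at a boundary point $x$ is connected and lies in the discrete set $\psi_w^{-1}(x)$. Thus $\chi_w$ extends continuously and injectively to the closed disc. It extends holomorphically across $x$ unless $\chi_w(x)$ is a critical point. Since $\rho(w)$ is the radius of convergence, $\partial\Omega(w)$ contains a critical point. There is none in $\Omega(w)$.

Let $\zeta_1\in\partial\Omega(w)$ be any critical point. It is simple, so it has a holomorphic continuation $\zeta_1(w')$ for $w'$ near $w$. Denote its critical value by $x_1(w')$. We claim that $\rho(w')\leq|x_1(w')|$ near $w$.

Take a small disc $B$ centred at $x_1(w)$. For $w'$ near $w$, the component $N'$ of $\psi_{w'}^{-1}(B)$ containing $\zeta_1(w')$ is a branched double cover of $B$. It contains a fixed neighbourhood of $\zeta_1$. By the continuity of $\chi$, some point of the convex set $B\cap\{|x|<\rho(w')\}$ is sent into $N'$ by $\chi_{w'}$. Hence the whole set is. If this set contained $x_1(w')$, then $\chi_{w'}$ would take the value $\zeta_1(w')$, which is impossible for an inverse branch. This proves the claim.

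The harmonic function $\log|x_1|-\log\rho$ is nonnegative near $w$ and vanishes at $w$, so it vanishes identically. The logarithmic derivative of the critical value attached to a critical point $\zeta$ is $1/(w-\zeta)$. We conclude that $\zeta_1=\zeta(w)$.

Put $x_0=\psi_w(\zeta(w))$. Near $x_0$ the function $\chi_w$ is holomorphic and injective in the variable $\sqrt{1-x/x_0}$. For small $\eta>0$ it therefore extends to the disc $|x|\leq(1+\eta)\rho(w)$ slit along $[x_0,(1+\eta)x_0]$. Let $\Gamma_w$ be the image of the boundary of this slit disc. It is homotopic to $\partial\Omega(w)$ within $\{|\psi_w|\geq\rho(w)\}$, which gives the winding numbers. The two sides of the slit give an analytic arc through $\zeta(w)$ on which $\psi_w=x_0(1+s^2)$, with $s$ a real parameter. On the rest of $\Gamma_w$ we have $|\psi_w|=(1+\eta)\rho(w)$.
\end{proof}

The next statement explains the role of $D$.

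\begin{proposition}\label{origin}
If $w\in D$, then $0\in\Omega(w)$. If $w\notin\overline D\cup S$, then $0\notin\overline{\Omega(w)}$.
\end{proposition}

\begin{proof}
Note that $\psi_w(0)=-w$, and that $\psi_w'(0)\neq0$ unless $h=1$ and $w=1\in\partial D$. We first show:

$(*)$ \emph{If $0\in\overline{\Omega(w)}$ and $\psi_w'(0)\neq0$, then $0\in\Omega(w')$ for all $w'\in W$ close to $w$.}

Indeed, the inverse branch of $\psi_{w'}$ sending $-w'$ to $0$ is defined on a fixed disc $B$ around $-w$. Choose $x^*\in B$ with $|x^*|<\rho(w)$ and $\chi_w(x^*)$ very close to $0$. The branch agrees with $\chi_{w'}$ near $x^*$. So it agrees with $\chi_{w'}$ on the convex set $B\cap\{|x|<\rho(w')\}$, which contains $-w'$. This proves $(*)$.

The set $\{w:0\in\Omega(w)\}$ equals $\{w\in W:\chi_w(-w)=0\}$. It is closed in $W$, and it is open by $(*)$. It contains $0$, and it is bounded by Lemma \ref{radius}. By Lemma \ref{components} it is $D$.

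Suppose now that $w\notin\overline D\cup S$ and $0\in\overline{\Omega(w)}$. Then $|w|\leq\rho(w)$. The function $\log(|w|/\rho)$ is harmonic and not constant near $w$, so $w\in\overline W$. Now $(*)$ gives $w\in\overline D$, a contradiction.
\end{proof}

\section{The zeros on the outer scale}

\subsection{Outside the curve}

\begin{proposition}\label{outer}
If $w_n\to w\in\CC\setminus(\overline D\cup S)$, then $u_n(w_n)\to-\log\rho(w)$. If $w_n\to\infty$, then $A_n(\sigma_nw_n)\neq0$ for large $n$.
\end{proposition}

\begin{proof}
In the first case $\overline{\Omega(w)}$ has a simply connected neighbourhood $N\subset\CC^*$, by Propositions \ref{cycle} and \ref{origin}. We write \eqref{cauchy} at $w_n$ with $\Gamma=\Gamma_w\subset N$ and apply Lemma \ref{saddle}.

In the second case put $z_n=\sigma_nw_n$ and $\ell_n=n/\Lambda(z_n)$. Then $|\ell_n/z_n|\sim|w_n|^{-h}\to0$. Integrating $\Lambda$ we obtain
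\[
\frac1n\log\frac{f(z_n+\ell_nv)}{f(z_n)}\longrightarrow v
\]
uniformly for $|v|\leq2$. Cauchy's formula reads
\[
\frac{\ell_n^nA_n(z_n)}{n!}=\frac1{2\pi i}\int_{|v|=1}F_n(v)^n\frac{dv}v,\qquad F_n(v)\longrightarrow\frac{e^v}v ,
\]
and Lemma \ref{saddle} applies at $v=1$.
\end{proof}

\subsection{The contribution of the singularities}
The following bound is the only step which uses that $f$ is not entire. It is uniform over all the scales between $1$ and $\sigma_n$. We fix a determination of $f$ on $P=\{|z|>R,\ 0<\arg z<2\pi\}$.

\begin{proposition}\label{lower}
Assume that $f$ is not entire. There are constants $C,r_0,n_0$ with the following property. For $n\geq n_0$ and $r_0\leq r\leq\sigma_n/5$, some $z\in P$ with $|z|=r$ satisfies
\[
\frac{|f^{(n)}(z)|}{n!}\geq\frac{e^{-Cn/r}}{10\,r^{n+1}} .
\]
\end{proposition}

\begin{proof}
Let $\cH$ be the positively oriented boundary of $P$. It consists of the two sides of $[R,+\infty)$ and the circle $|\zeta|=R$. Put $\delta=\pi/(6h)$. Every determination of $f$ decays exponentially in the sector $|\arg\zeta|\leq\delta$. So we can define
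\[
s(z)=\frac1{2\pi i}\int_\cH\frac{f(\zeta)\,d\zeta}{\zeta-z},\qquad
L(\xi)=\int_\cH f(\zeta)e^{-\xi\zeta}d\zeta,
\]
for $z\in P$ and $\re\xi>0$. If $z\in P$ and $|z|<\sigma$, Cauchy's formula gives $f(z)=s(z)+e_\sigma(z)$, where
\[
e_\sigma(z)=\frac1{2\pi i}\Big(\int_{|\zeta|=\sigma}-\int_{\cH\cap\{|\zeta|\geq\sigma\}}\Big)\frac{f(\zeta)\,d\zeta}{\zeta-z}
\]
is holomorphic in the whole disc $|z|<\sigma$. As $f$ is not entire, $s$ is not identically zero. For $\re z<-R$ we have $2\pi i\,s(z)=\int_0^\infty L(\xi)e^{\xi z}d\xi$. So the holomorphic function $L$ is not identically zero, and we fix $\xi_0\in(0,1)$ with $L(\xi_0)\neq0$.

In the variable $\xi=-n/z$ we have
\[
\frac{s^{(n)}(z)}{n!}=\frac{\varphi_n(\xi)}{2\pi i\,(-z)^{n+1}},\qquad
\varphi_n(\xi)=\int_\cH f(\zeta)\Big(1+\frac{\xi\zeta}n\Big)^{-n-1}d\zeta ,
\]
and $\varphi_n(\xi_0)\to L(\xi_0)$ by dominated convergence.

Let $\theta=\pi/2+\delta$, and suppose that $|\arg\xi|\leq\theta$ and $|\xi|\leq n/(2R)$. We rotate $\cH$ by an angle at most $\delta$ so that $\re(\xi\zeta)\geq0$ on its half lines. This does not cross the pole $-n/\xi$. On the half lines $|1+\xi\zeta/n|\geq1$, and on the circle $|1+\xi\zeta/n|^{-n-1}\leq e^{4R|\xi|}$. Therefore
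\[
\log|\varphi_n(\xi)|\leq C_0+4R|\xi|,
\]
with $C_0\geq0$ independent of $n$.

Let $2R\leq r\leq\sigma_n/5$ and $T=n/r$, so that $5\leq T\leq n/(2R)$. Put $C_1=4R/\sin\delta$. The function
\[
v=\log|\varphi_n|+C_1\re\xi-C_0
\]
is subharmonic and bounded above in the sector $\{|\arg\xi|<\theta,\ |\xi|<T\}$. It is nonpositive on the two sides. For large $n$ we have $v(\xi_0)\geq-C_2$, with a fixed $C_2>0$.

Let $M$ be the maximum of $v$ on the closed arc $|\xi|=T$, and let $\omega$ be the harmonic measure of this arc at $\xi_0$. Then $v(\xi_0)\leq M\omega$. Comparison with the harmonic function $\re\big((\xi/T)^{\pi/(2\theta)}\big)$ gives $\omega\geq\xi_0/T$. Hence $M\geq-C_2T/\xi_0$. With $C=C_1+C_2/\xi_0$, some point of the arc satisfies $\log|\varphi_n|\geq-CT$. The corresponding $z\in P$ has modulus $r$, and
\[
\frac{|s^{(n)}(z)|}{n!}\geq\frac{e^{-Cn/r}}{2\pi r^{n+1}} .
\]

On the paths defining $e_{\sigma_n}$ we have $|\zeta-z|\geq4r$. By \eqref{growth} and the decay of $f$ on $\cH$,
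\[
\frac{|e_{\sigma_n}^{(n)}(z)|}{n!}\leq\frac{e^{n/h+o(n)}}{(4r)^{n+1}}\leq\frac{e^{-n/3}}{r^{n+1}}
\]
for large $n$, uniformly in $r$. The proposition follows with $r_0=\max(2R,4C)$.
\end{proof}

\subsection{The limit law}

\begin{theorem}\label{main}
Let $f'/f=-z^{h-1}+O(z^{h-2})$ be holomorphic in a punctured neighbourhood of infinity, with $h\geq1$. Assume that $f$ is not entire.
\begin{enumerate}
\item The functions $u_n$ converge to $U$ in $L^1_{\rm loc}(\CC^*)$, and the measures $\mu^{(n)}$ converge vaguely on $\CC^*$ to $\mu_h$.
\item Every neighbourhood of $\overline D\cup S$ contains the support of $\mu^{(n)}$ for large $n$. The largest modulus of a zero of $f^{(n)}$ is $(b_h+o(1))n^{1/h}$.
\item Let $\varepsilon>0$ be such that $\{|w|\leq\varepsilon\}\subset D$. Then $f^{(n)}$ has $hn+o(n)$ zeros in $|z|>\varepsilon n^{1/h}$. There is a constant $K$ such that, for all large $r$,
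\[
\limsup_{n\to\infty}\frac1n\,\#\{z:\ f^{(n)}(z)=0,\ r<|z|\leq\varepsilon n^{1/h}\}\leq\frac Kr .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{outer} and the compactness theorem, every subsequence of $(u_n)$ has a further subsequence converging in $L^1_{\rm loc}(\CC^*)$ to a subharmonic function $u$. Moreover $u=U$ outside $\overline D\cup S$. Since $\partial D\cup S$ has zero area, it remains to identify $u$ on $D\setminus\{0\}$.

Let $w\in D\setminus\{0\}$ and $0<r<|w|$. The simply connected set $\chi_w(\{|x|<|w|\})$ omits $0$, because $\psi_w(0)=-w$. We may therefore take $\Gamma=\chi_w(\{|x|=r\})$ in \eqref{cauchy}. This gives $\limsup u_n(w)\leq-\log r$. Letting $r$ tend to $|w|$, we get $u+\log|w|\leq0$ almost everywhere in $D\setminus\{0\}$. By subharmonicity the inequality holds everywhere there.

Choose $\varepsilon\leq1/5$ with $\{|w|\leq\varepsilon\}\subset D$. Proposition \ref{lower} with $r=\varepsilon\sigma_n$ gives
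\[
\max_{|w|=\varepsilon}u_n\geq-\log\varepsilon-o(1).
\]
By \eqref{hartogs}, the function $u+\log|w|$ takes the value $0$ on this circle. By the maximum principle it vanishes on the connected set $D\setminus\{0\}$. So $u_n\to U$, and we obtain the convergence of the measures by taking Laplacians.

(2) If the first assertion failed, a sequence of rescaled zeros would converge to $\infty$ or to a point outside $\overline D\cup S$. This contradicts Proposition \ref{outer}. The second assertion follows, because $\overline D\cup S\subset\{|w|\leq b_h\}$ and $b_h$ belongs to the support of $\mu_h$.

(3) The first assertion follows from (1), (2) and Proposition \ref{measure}. Let $N_n(r)$ be the number of zeros in $|z|>r$. It is enough to show that $N_n(r)\leq(h+K/r)n$ for fixed $r\geq\max(r_0,4R)$ and large $n$.

Put $k_n(z)=\frac1n\log|z^nA_n(z)/n!|$, and let $M_n(r)$ be its mean on $|z|=r$. The function $z^nA_n$ has a pole of order $hn$ at infinity. By Jensen's formula, $M_n$ is convex in $\log r$, with right derivative $h-N_n(r)/n$.

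Cauchy's estimate on the disc with centre $z$ and radius $|z|-R$ gives $k_n(z)\leq-\log(1-R/|z|)+o(1)$. So for large $n$ we have $k_n\leq m:=5R/r$ on $r/2\leq|z|\leq4r$. By Proposition \ref{lower} there is a point $z_n$ with $|z_n|=2r$ and $k_n(z_n)\geq-C/r$. Consider the harmonic measure at $z_n$ of the annulus $r<|z|<4r$. On the inner circle it is at least $c$ times the normalised arc length, where $c>0$ is an absolute constant. Hence
\[
-C/r\leq k_n(z_n)\leq m-c\,(m-M_n(r)).
\]
By convexity we conclude that
\[
h-\frac{N_n(r)}n\geq\frac{M_n(r)-M_n(r/2)}{\log2}\geq\frac{M_n(r)-m}{\log2}\geq-\frac{C+5R}{c\,r\log2}.\qedhere
\]
\end{proof}

We now return to the functions of \cite{HS}. From that paper we need only two facts. The zeros of $B_n$ outside the singular set are those of $f^{(n)}$, and $\deg B_n=\kappa n+O(1)$.

\begin{corollary}
Let $f=R_1e^{R_2}\neq0$, where $R_1,R_2$ are rational and $R_2$ has a finite pole. Assume that the polynomial part of $R_2$ has leading term $\tau z^h$, with $h\geq1$. Divide the zeros of $B_n$ by any $h$-th root of $-n/(h\tau)$. Then their normalised counting measures converge weakly to
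\[
\Big(1-\frac h\kappa\Big)\delta_0+\frac1\kappa\,\mu_h .
\]
\end{corollary}

\begin{proof}
The function $f$ is not entire, and $f'/f$ is rational with $f'/f\sim h\tau z^{h-1}$. We apply Theorem \ref{main} after a linear change of variable.
\end{proof}

The atom at $0$ has exactly the mass of the limit measure of \cite{HS}. So $\mu_h/\kappa$ accounts for all the escaping mass.

\begin{remark}
The hypothesis that $f$ is not entire is necessary. An entire $f$ is a polynomial times $e^H$, and then $f^{(n)}$ has only $(h-1)n+O(1)$ zeros.
\end{remark}

\section{Sums of exponential terms}

Let $f=f_0+f_1+\dots+f_N$ with $N\geq1$, where all the terms are single valued and holomorphic near $\{|z|\geq R\}$. We assume that $\log^+|f_0|=o(|z|^h)$. For $j\geq1$ we assume that
\[
f_j'/f_j=-\lambda_j^hz^{h-1}+O(z^{h-2}),
\]
where the numbers $\lambda_j^h$ are distinct and nonzero. For $w\in\CC^*$ put
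\[
U_j(w)=\log\frac{|\lambda_j|}{\rho(\lambda_jw)},\qquad J(w)=\{j\geq1:\lambda_jw\in D\}.
\]
Put $U_0(w)=-\infty$ if $f_0+\sum_{j\in J(w)}f_j$ is entire, and $U_0(w)=-\log|w|$ otherwise.

\begin{theorem}
The functions $\frac1n\log|\sigma_n^nf^{(n)}(\sigma_nw)/n!|$ converge in $L^1_{\rm loc}(\CC^*)$ to $\max(U_0,\dots,U_N)$. The measures $\frac1n\sum\delta_{z/\sigma_n}$, summed over the zeros of $f^{(n)}$, converge vaguely on $\CC^*$ to $\frac1{2\pi}\Delta\max(U_0,\dots,U_N)$.
\end{theorem}

\begin{proof}
For a function $q$ write $[q]_n(w)=\frac1n\log|\sigma_n^nq^{(n)}(\sigma_nw)/n!|$. Split the Laurent series of $f_j$ as $E_j+s_j$, with $E_j$ entire and $s_j(\infty)=0$. With $J=J(w)$ we have
\begin{equation}\label{split}
f=E_0+\sum_{j\in J}E_j+\sum_{j\geq1,\ j\notin J}f_j+s_J,\qquad s_J=s_0+\sum_{j\in J}s_j .
\end{equation}
We discard the null set on which some $\lambda_jw$ belongs to $\partial D\cup S$.

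Cauchy's estimate on circles $|\zeta|=L$, with $L$ arbitrarily large, gives $[E_0]_n\to-\infty$. For $j\notin J$, Proposition \ref{outer} gives $[f_j]_n(w)\to U_j(w)$. For $j\in J$, the curve $\Gamma_{\lambda_jw}$ winds once around both $\lambda_jw$ and $0$, by Proposition \ref{origin}. The part $s_j$ then contributes nothing to Cauchy's integral along it. The exponent $\alpha$ in \eqref{cauchy} is now an integer, so Lemma \ref{saddle} applies and gives $[E_j]_n(w)\to U_j(w)$.

The function $s_J$ vanishes identically exactly when $U_0(w)=-\infty$. Otherwise write $s_J=\sum_{k\geq k_0}a_kz^{-k-1}$ with $a_{k_0}\neq0$. Then
\[
\frac{\sigma_n^n}{n!}s_J^{(n)}(\sigma_nw)=\frac{(-1)^nQ_n(w)}{w^{n+k_0+1}},\qquad
Q_n(w)=\sum_{k\geq k_0}\binom{n+k}k\frac{a_k}{\sigma_n^{k+1}}\,w^{k_0-k}.
\]
The function $Q_n$ is holomorphic at infinity, and $\log|Q_n(\infty)|=o(n)$. Since $a_k=O(R^k)$, we have $|Q_n|\leq e^{o(n)}$ on $|w|\geq\varepsilon$ for each $\varepsilon>0$. The compactness theorem, \eqref{hartogs} and the maximum principle, applied in the variable $1/w$, show that $\frac1n\log|Q_n|\to0$ in $L^1_{\rm loc}$. Hence $[s_J]_n\to-\log|w|$ locally in measure.

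No two of the functions $-\log|w|,U_1,\dots,U_N$ agree on a set of positive area. Indeed $2\,\partial U_j/\partial w=1/(\zeta_j-w)$, where $\zeta_j=\zeta(\lambda_jw)/\lambda_j$ satisfies
\[
\lambda_j^h\zeta_j^{h-1}(w-\zeta_j)=1 .
\]
The function $-\log|w|$ has the same derivative with $0$ in place of $\zeta_j$. The $\zeta_j$ are distinct, and they are nonzero almost everywhere. So the differences of these harmonic functions are nowhere locally constant.

One term of \eqref{split} is therefore dominant almost everywhere, and $[f]_n\to\max(U_0,\dots,U_N)$ locally in measure. The functions $[f]_n$ are subharmonic and locally uniformly bounded above. By the compactness theorem the convergence holds in $L^1_{\rm loc}$.
\end{proof}

For example, if $f=z^{-1}\sin z$ the limit is $1+|\im w|$, and the limit measure is uniform on the real axis. If $f=z^{-1}\cos z$ the limit is $\max(1+|\im w|,-\log|w|)$. The segment $(-1/e,1/e)$ is then replaced in the support by the closed curve $|w|e^{1+|\im w|}=1$.

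\end{document}
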